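\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\MH}{\mathfrak{M}_H(G)}
\newcommand{\La}{\Lambda}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
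\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ak}{Ak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[An exact functional equation of Selmer groups]{An exact functional equation of Selmer groups over $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jha and Ochiai proved a functional equation in $K_0(\MH)$ for dual Selmer groups over a $p$-adic Lie extension, under four groups of auxiliary hypotheses. We prove a functional equation which assumes only that the dual Selmer groups are torsion. It contains a new global error term. To analyse this term, we determine which finite-dimensional representations of $G$ have a class of finite order in $K_0(\MH)$, and which have class zero when $p>\dim G$. For a semisimple Panchishkin representation and an extension which is not totally real, the global term has finite order, and it vanishes unless $p$ is small. Over a totally real extension it can have infinite order. We also compare the error terms with Euler factors for all twists.
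\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $p$ be any prime, $K$ a number field, and $\cO$ the ring of integers of a finite extension $\cK$ of $\Q_p$. We fix a Galois extension $K_\infty/K$ which is ramified at finitely many primes and contains the cyclotomic $\Z_p$-extension $K_\cyc$. Its group $G$ is assumed to be a $p$-adic Lie group of dimension at least two, and it may have elements of order $p$. Put $H=\Gal(K_\infty/K_\cyc)$, $\Gamma=G/H$, $\fg=\Lie G$, $\fh=\Lie H$ and $\La=\La(G)=\cO[[G]]$.

As in \cite{cfksv}, $\MH$ is the category of finitely generated $\La$-modules whose quotient by the $p$-power torsion is finitely generated over $\La(H)$. We write $a^i(M)=\mathrm{Ext}^i_\La(M,\La)$, made into a left module by $g\mapsto g^{-1}$. The involution of $K_0(\MH)$ which occurs in functional equations is
\[
[M]^\iota=\sum_{i\ge1}(-1)^{i+1}[a^i(M)] ;
\]
this is the class written $[M^\iota]$ in \cite{jo}.

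Let $V$ be a finitely ramified representation of $G_K$ over $\cK$, with a $G_{K_v}$-stable subspace $F_v^+V$ for each $v\mid p$. Choose a stable lattice $T$ and put $A=V/T$ and $B=V^*(1)/T^*(1)$. Let $X_A$ and $X_B$ be the Pontryagin duals of their Greenberg Selmer groups over $K_\infty$ (Definition \ref{def:sel}). Let $P_0$ be the set of primes $v\nmid p$ whose inertia group in $G$ is infinite. There are two error terms, one local and one global:
\[
\cE_A=\bigoplus_{v\in P_0}\Ind_{G_v}^G A(K_{\infty,w})^\vee,\qquad \cP_A=A(K_\infty)^\vee .
\]

\begin{theorem}[{\bf Algebraic Functional Equation}]\label{thm:fe}
Assume that $X_A$ and $X_B$ are torsion $\La$-modules.
\begin{enumerate}
\item There is a homomorphism $\phi:X_A\to a^1(X_B)$ such that $\Ker\phi$, $\Coker\phi$ and the $a^i(X_B)$ for $i\ge2$ are finitely generated over $\La(H)$, and
\[
[\Coker\phi]-[\Ker\phi]+\sum_{i\ge2}(-1)^{i+1}[a^i(X_B)]=[\cE_A]-[\cP_A]+[\cP_B]^\iota
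\]
in $K_0(\MH)$.
\item If one of $X_A$, $X_B$ lies in $\MH$, then so does the other, and
\[
[X_A]-[\cP_A]+[\cE_A]=\bigl([X_B]-[\cP_B]\bigr)^\iota\quad\text{in }K_0(\MH).
\]
\end{enumerate}
\end{theorem}

The functional equation of Jha and Ochiai \cite{jo} has the shape
\begin{equation}\label{eq:jo}
[X_A]+[\cE_A]=[X_B]^\iota
\end{equation}
(see Remark \ref{rem:E1} for their local term). They assume that $G$ has no element of order $p$ and that both modules lie in $\MH$. In addition they need (1) finiteness in a control theorem for all cyclotomic twists, (2) bounds in that control theorem, (3) conditions on the homology of $X_B$, and (4) a condition at the primes over $p$. Theorem \ref{thm:fe} needs none of the four, and its first part does not need the $\MH$ property. Hypothesis (3) includes either the finiteness of the $G_{K_\infty}$-invariants or the condition (Van) that $[\Z_p]=0$. The global term disappears if $\cP_A$ and $\cP_B$ are finite or if (Van) holds.

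To decide when \eqref{eq:jo} is true in general, we have to understand the classes of modules of finite type over $\cO$. Let $R(G)$ be the Grothendieck ring of continuous finite-dimensional representations of $G$ over $\cK$. Taking lattices gives a homomorphism $R(G)\to K_0(\MH)$, $x\mapsto[x]$.

\begin{theorem}[{\bf Vanishing Theorem}]\label{thm:van}
Let $x\in R(G)$.
\begin{enumerate}
\item The class $[x]$ has finite order if and only if
\begin{equation}\label{eq:star}
\mathrm{tr}(g\mid x)\cdot\det(1-\Ad(g)\mid\fh)=0\quad\text{for all }g\in G.
\end{equation}
\item If $p>\dim G$, then $[x]=0$ if and only if \eqref{eq:star} holds.
\item If $G$ has no element of order $p$ and $\fg$ is reductive and non-abelian, then $[x]=0$ for every $x$.
\end{enumerate}
\end{theorem}

Thus, for $p>\dim G$, (Van) holds exactly when every element of $G$ fixes a non-zero vector of $\fh$. The two theorems combine as follows. The Panchishkin condition (Pan) is recalled in Definition \ref{def:pan}.

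\begin{corollary}\label{cor:main}
In the situation of Theorem \ref{thm:fe}(2), assume that $V$ is semisimple and satisfies {\rm(Pan)}, and that $K_\infty$ is not totally real. Then the two sides of \eqref{eq:jo} differ by an element of finite order. They are equal in each of the following cases:
\begin{enumerate}
\item[(a)] $p>\dim_{\Q_p}V+1$;
\item[(b)] $p>\dim G$;
\item[(c)] $G$ has no element of order $p$ and $\fg$ is reductive and non-abelian.
\end{enumerate}
\end{corollary}

The restriction on $K_\infty$ is necessary. For $V=\Q_{37}(2)$ and a suitable totally real extension, the two sides of \eqref{eq:jo} differ by an element of infinite order (Example \ref{ex:37}). We have not decided whether the element of finite order in Corollary \ref{cor:main} can be non-zero for the remaining small primes.

Finally we compare with the analytic side. Let $\Ak_\eta$ be the Akashi series attached to a representation $\eta$ (see \S\ref{s5}). Put $P_v(W,t)=\det(1-t\,\mathrm{Frob}_v^{-1}\mid W^{I_v})$, and let $\gamma_v\in\Gamma$ be the image of the arithmetic Frobenius $\mathrm{Frob}_v$.

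\begin{theorem}[{\bf Compatibility with the analytic side}]\label{thm:an}
Keep the assumptions in the first sentence of Corollary \ref{cor:main}, and assume that $G$ has no element of order $p$. For every continuous $\eta:G\to GL_n(\cO)$ we have, modulo $\La(\Gamma)^\times$,
\[
\frac{\Ak_\eta([X_B]^\iota)}{\Ak_\eta([X_A])}=\prod_{v\in P_0}\frac{P_v(V\otimes\eta,\gamma_v^{-1})}{P_v(V^*(1)\otimes\eta^*,\gamma_v)} .
\]
\end{theorem}

In \cite{jo} the corresponding statement is proved for Artin twists of ordinary cusp forms of square-free level over a false-Tate extension.

\begin{rem}[Historical comments]
The cyclotomic functional equation is due to Greenberg \cite{gr}. Hao and Lim \cite{hl} have recently treated big Galois representations over $\Z_p^r$-extensions, and Lim \cite{li} compared the $\mu$-invariants of $X_A$ and $X_B$. The local term was discovered by Z\'abr\'adi \cite{z1,z2}. Backhausz and Z\'abr\'adi \cite{bz} constructed a map like $\phi$ for non-CM elliptic curves and $p\ge5$, and obtained \eqref{eq:jo} under local conditions at $p$.

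Sufficient conditions for (Van) are given in \cite[\S4.3]{fk}, \cite{z2}, \cite{bz}, \cite{wi} and \cite[\S4]{jo}. The role of centralizers for groups without $p$-torsion appears in \cite{aw}. For abelian-by-finite groups, Lorenz \cite{lo} has a similar criterion for the class of the trivial module to have finite order.
\end{rem}

\begin{rem}[Technical comments]
We use no control theorem. The proof of Theorem \ref{thm:fe} rests on the duality of Selmer complexes, due to Nekov\'a\v{r} \cite{ne}, Fukaya--Kato \cite{fk} and Lim--Sharifi \cite{ls}; see also Jannsen \cite{ja2}. Selmer complexes are compared with Selmer groups already in \cite{fk}. Our contribution there is to keep every term of the comparison and to show that the terms at $p$ always cancel.

In Theorem \ref{thm:van} the main difficulty is $p$-torsion, which occurs in quotients of $G$ even when $G$ has none. We handle it with the complex of finite $p$-subgroups, following Brown, Quillen and Webb \cite{br,we}. Profinite versions of their ideas are in \cite{sch,sy}.
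\end{rem}

\noindent{\bf Outline of the paper:}
Section \ref{s1} contains definitions and standard facts. Theorem \ref{thm:van} is proved in Section \ref{s2}. Theorem \ref{thm:fe} is proved in Section \ref{s3}, which uses only Lemma \ref{lem:basic} from the preceding section. Section \ref{s4} contains the proof of Corollary \ref{cor:main} and examples, and Section \ref{s5} the proof of Theorem \ref{thm:an}.

\medskip
\noindent{\bf Notation:}
We write $M^\vee$ for the Pontryagin dual, $W^*$ for the linear dual, and $\Ind_{G'}^G=\La(G)\otimes_{\La(G')}-$. The residue field of $\cO$ is $k$. Ranks are taken over $\La(U)$ for an open uniform subgroup $U$, and torsion means rank zero. We call a $\La$-module \emph{small} if it is finitely generated over $\La(H)$. Small modules are torsion. For each place $v$ of $K$ we fix a place $w\mid v$ of $K_\infty$, with decomposition group $G_v$.

\section{Setting}\label{s1}
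Fix a finite set $S$ of places containing those over $p\infty$ and those ramified in $V$ or in $K_\infty$. Let $K_S$ be the maximal extension unramified outside $S$, with group $G_S$. We give $V^*(1)$ the annihilators of the $F_v^+V$. Put $A_v^-=A/F_v^+A$ for $v\mid p$ and $A_v^-=A$ for the other $v\in S$, and similarly for $B$. For a discrete $G_{K_v}$-module $D\cong(\cK/\cO)^n$ put
\[
H^i_v(D)=\mathrm{Coind}_{G_v}^G H^i(K_{\infty,w},D),\qquad L^i_v(D)=H_v^i(D)^\vee .
\]
Let $H^1_{v,\mathrm{ur}}(D)\subset H^1_v(D)$ be coinduced from the unramified classes.

\begin{defn}\label{def:sel}
Consider the map
\[
\mathrm{loc}_A:H^1(K_S/K_\infty,A)\longrightarrow\bigoplus_{v\in S}H^1_v(A_v^-).
\]
Its kernel is the strict Selmer group, with dual $Y_A$. The inverse image of $\bigoplus_{v\mid p}H^1_{v,\mathrm{ur}}(A_v^-)$ is the Greenberg Selmer group, with dual $X_A$.
\end{defn}

For finite $v\nmid p$ the field $K_{\infty,w}$ contains the unramified $\Z_p$-extension, so unramified classes are trivial. Hence $X_A$ is the module of \cite{jo}, except that for $p=2$ we impose the usual condition at real places.

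\begin{defn}\label{def:pan}
We say that $V$ satisfies (Pan) if, for all $v\mid p$, it is Hodge--Tate at $v$, the weights of $F_v^+V$ are $\ge1$, and those of $V/F_v^+V$ are $\le0$. Here $\Q_p(1)$ has weight $1$.
\end{defn}

We use the following standard facts freely.
\begin{enumerate}
\item[(F1)] For a compact $p$-adic Lie group of dimension $n$, the functors $a^i$ vanish for $i>n+1$. They commute with restriction to open subgroups and with induction from closed subgroups. The module $a^0(M)$ is torsion-free of the same rank as $M$, and $a^i(M)$ is torsion for $i\geq1$. If $M$ is of finite type over $\cO$, so are the $a^i(M)$; moreover $a^i(M)=0$ for $i<n$ and $a^{n+1}(M)$ is finite. See \cite[\S2]{ja}.
\item[(F2)] Small modules and modules in $\MH$ are the finitely generated torsion modules for two Ore sets stable under $g\mapsto g^{-1}$ \cite[\S\S2--3]{cfksv}. Hence both classes are preserved by the $a^i$.
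\item[(F3)] Let $v$ be finite. Then $G_v\not\subset H$, and $H_v^i(D)=0$ for $i\ge2$. The modules $L^0_v(D)$ and $H^1_{v,\mathrm{ur}}(D)^\vee$ are small, and so is $L_v^1(D)$ if $v\nmid p$. If $v\in P_0$, then $G_{K_{\infty,w}}$ has pro-order prime to $p$. For the other $v\nmid p$ we have $\dim G_v=1$.
\end{enumerate}

\section{Proof of the vanishing theorem}\label{s2}
In this section $G$ is any compact $p$-adic Lie group with a closed normal subgroup $H$ such that $\Gamma=G/H\cong\Z_p$; dimension one is allowed. Write $\bK(G)=K_0(\MH)$ and $e_G=[\cO]$. Let $\bK'(G)$ be the subgroup generated by small modules. A closed subgroup $G'\not\subset H$ is equipped with $G'\cap H$, and a quotient $G/N$ with $N\subset H$ is equipped with $H/N$. We then have induction $\bK(G')\to\bK(G)$ and inflation $\bK(G/N)\to\bK(G)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A small module killed by a power of $p$ has class zero.
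\item Tensoring with lattices makes $\bK(G)$ an $R(G)$-module. We have $[x]=xe_G$, and induction is $R(G)$-linear.
\item If some continuous homomorphism $G\to\Z_p$ is non-trivial on $H$, then $e_G=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Tensoring $0\to\La(\Gamma)\to\La(\Gamma)\to\cO\to0$ with a small module $M$ gives
\begin{equation}\label{eq:torus}
0\to\Ind_H^GM\to\Ind_H^GM\to M\to0 .
\end{equation}
If $M$ is killed by a power of $p$, all terms lie in $\MH$.

(2) We check that $[L\otimes M]$ depends only on $L\otimes\cK$. If $M$ has no $p$-torsion, then $M$ is small and this follows from (1). If $M$ is a $k[[G]]$-module, it follows from the Brauer--Nesbitt theorem. Such modules generate $\bK(G)$. The linearity is the projection formula.

(3) Let $\Gamma'\cong\Z_p$ be the image of the homomorphism. All terms of $0\to\La(\Gamma')\to\La(\Gamma')\to\cO\to0$ are small.
\end{proof}

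For a representation $W$ put $\lambda(W)=\sum_i(-1)^i\wedge^iW$. Its character is $\det(1-g\mid W)$. Elements of $R(G)$ are determined by their characters, so \eqref{eq:star} says that $x\lambda(\fh)=0$.

Let $\cG$ be a compact $p$-adic Lie group. We need four facts about it.
\begin{itemize}
\item Every $\cG$-stable subspace of $\Lie\cG$ is the Lie algebra of a closed normal subgroup, obtained by exponentiating a small stable lattice.
\item The group $\cG^0=\Ker\Ad$ has open centre. By Schur's theorem its torsion elements form a finite characteristic subgroup $t(\cG)$, and $\cG^0/t(\cG)\cong\Z_p^r$ for some $r$.
\item There are finitely many conjugacy classes of finite $p$-subgroups (apply \cite[Theorem 4.23]{ddms} to a Sylow subgroup). Let $m(\cG)$ be their largest order.
\item Let $N$ be closed and normal, and let $W$ be a representation of $\cG$. By Lazard \cite[V.2.4.10]{la}, $H_i(U,W)\cong H_i(\Lie N,W)$ for all sufficiently small open $U\subset N$. If $U$ is normal in $\cG$, the standard Lie algebra complex gives
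\begin{equation}\label{eq:laz}
\sum_i(-1)^iH_i(U,W)=W\cdot\lambda(\Lie N)\quad\text{in }R(\cG).
\end{equation}
\end{itemize}

Let $\Delta_n$ be the set of chains $\sigma=(Q_0\subsetneq\dots\subsetneq Q_n)$ of non-trivial finite $p$-subgroups of $\cG$. It is a finite disjoint union of orbits $\cG/\cG_\sigma$, and we give it the corresponding topology. Let
\[
\mathrm{St}(\cG)=\bigl[\cdots\to\cO[[\Delta_1]]\to\cO[[\Delta_0]]\to\cO\bigr]
\]
be the augmented chain complex, with $\cO$ in degree $0$. It is bounded. In any Grothendieck group containing its terms,
\begin{equation}\label{eq:brown}
[\cO]=[\mathrm{St}(\cG)]+\sum_n\sum_{\sigma\in\cG\backslash\Delta_n}(-1)^n[\Ind_{\cG_\sigma}^{\cG}\cO].
\end{equation}
Note that $Q_0$ is a normal subgroup of $\cG_\sigma$ and that $m(\cG_\sigma/Q_0)<m(\cG)$.

\begin{lemma}\label{lem:perf}
The complex $\mathrm{St}(\cG)$ is perfect over $\La(\cG)$.
\end{lemma}
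\begin{proof}
Let $J=(\mathrm{St}(\cG)\otimes k)^\vee$. It is a complex of spaces of locally constant functions, in degrees $0,\dots,n_0$ say. We first show that $H^i(Q,J)=0$ for $i>n_0$ and every finite $p$-subgroup $Q$.

We may assume $Q\ne1$. For $1\ne Q'\subset Q$, the fixed subcomplex $\Delta^{Q'}$ is contracted by the order-preserving maps $Q''\subset Q''Q'\supset Q'$. The resulting chain homotopy is equivariant for the normalizer of $Q'$. This normalizer has finitely many orbits on $\Delta_n^{Q'}$, because a pair $(\sigma,Q')$ lies in the finite $p$-group $Q_nQ'$. So the homotopy is continuous. The family of the $\Delta^{Q'}$ is closed under intersection, hence their union $\Delta^s$ is acyclic by Mayer--Vietoris. Thus $J$ is quasi-isomorphic to its subcomplex of functions vanishing on $\Delta^s$. Since $Q$ acts freely outside $\Delta^s$, the terms of this subcomplex are directed unions of free $k[Q]$-modules. The claim follows.

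We now use Serre's tensor induction argument \cite[VIII.3]{br}. Let $\cS$ be a Sylow pro-$p$ subgroup of $\cG$ and $U$ an open normal uniform subgroup of $\cS$. Take a finite free resolution of $k$ over $k[[U]]$, and form the completed tensor product of $[\cS:U]$ copies of it. This is a resolution of $k$ over $k[[\cS]]$ of finite length. Its terms are $k[[Y]]$ for profinite $\cS$-sets $Y$ on which $U$ acts freely. (No signs remain, since a pro-$p$ group has no non-trivial character in $k^\times$.)

The group $H^i(\cS,C(Y,J))$ is a module over the ring $C(\cS\backslash Y,k)$ of locally constant functions. By Shapiro's lemma its localization at the orbit of $y$ is $H^i(\cS_y,J)$. As $\cS_y$ is finite, this vanishes for $i>n_0$. Hence $H^i(\cS,J)=0$ for large $i$. Dually, $\mathrm{Tor}_i^{\La(\cS)}(k,\mathrm{St}(\cG))=0$ for large $i$. So $\mathrm{St}(\cG)$ is perfect over the local ring $\La(\cS)$. It is perfect over $\La(\cG)$ because $[\cG:\cS]$ is prime to $p$.
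\end{proof}

Let $\bG(\cG)$ be the Grothendieck group of finitely generated $\La(\cG)$-modules, modulo the classes of $p$-power torsion modules. If $\cG$ is a quotient of $G$ in which $H$ has open image, inflation gives a map $\bG(\cG)\to\bK(G)$ by Lemma \ref{lem:basic}(1).

\begin{lemma}\label{lem:euler}
\begin{enumerate}
\item In $\bG(\cG)\otimes\Q$ we can write $[\cO]=\sum_F\Ind_F^\cG y_F$. Here $F$ runs over finitely many finite cyclic subgroups with finite centralizer, and $y_F\in R(F)\otimes\Q$ has character supported on the generators of $F$.
\item Suppose that every finite subgroup $Q\rtimes C$ of $\cG$, with $Q$ a $p$-group and $C$ cyclic of order prime to $p$, has infinite centralizer. Then $[\cO]=0$ in $\bG(\cG)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a sufficiently small open normal uniform subgroup. Define $\theta:\bG(\cG)\to R(\cG/U)$ by $\theta(M)=\sum(-1)^iH_i(U,M)\otimes\cK$. Then $\theta(\cO)=\lambda(\Lie\cG)$ by \eqref{eq:laz}, and $\theta(\Ind_F^\cG y)=\Ind_F^{\cG/U}y$ for finite $F$.

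We have $K_0(\La(\cG))=K_0(\cO[\cG/U])$. An element of this group is determined by the values of its character at $p$-regular elements. Rationally, the group is spanned by modules induced from cyclic subgroups of order prime to $p$ \cite[\S\S16--17]{se}. Such subgroups lift to $\cG$.

(1) By \eqref{eq:brown}, Lemma \ref{lem:perf} and induction on $m(\cG)$, the class $[\cO]$ is a rational combination of classes induced from finite subgroups. By Artin's induction theorem, $[\cO]=\sum\Ind_F^\cG y_F$ with $F$ cyclic and $y_F$ supported on generators. We may take the $F$ pairwise non-conjugate and, after averaging, each $y_F$ invariant under the normalizer of $F$.

Shrink $U$ so that non-conjugate elements of $\bigcup F$ remain non-conjugate modulo $U$. Apply $\theta$ and evaluate at a generator $g$ of $F$. We find that $\det(1-\Ad(g)\mid\Lie\cG)$ is a positive rational multiple of $y_F(g)$. So $y_F=0$ if the centralizer of $F$ is infinite.

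(2) Each $\cG_\sigma/Q_0$ inherits the hypothesis. Indeed, if $F\subset\cG_\sigma$ has the stated form, so does $FQ_n$, and the centralizer of $FQ_n$ lies in $\cG_\sigma$. By induction and \eqref{eq:brown}, $[\cO]$ is the image of $[\mathrm{St}(\cG)]\in K_0(\La(\cG))$. The character of this element is that of $\lambda(\Lie\cG)$. It vanishes at $p$-regular elements by hypothesis, so the element is zero.
\end{proof}

The next lemma uses the presentation of small modules familiar from \cite{sv}.

\begin{lemma}\label{lem:lift}
Let $N\cong\Z_p^r$ be a closed normal subgroup of $G$ contained in $H$, on which $G$ acts through a finite group of order prime to $p$. Let $C$ be a bounded complex of small $\La(G/N)$-modules which is perfect over $\La(H/N)$. Then $[C]\in\lambda(\Lie N)\bK'(G)$.
\end{lemma}
\begin{proof}
Let $\gamma\in G$ lift a generator of $\Gamma$. Let $P$ be a finitely generated projective $\La(H)$-module, and $\varphi$ an $\cO$-linear endomorphism which is semilinear for $h\mapsto\gamma h\gamma^{-1}$. Define an endomorphism $\delta_\varphi$ of $\Ind_H^GP$ by
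\[
\delta_\varphi(b\otimes m)=b\otimes m-b\gamma^{-1}\otimes\varphi(m).
\]
The image of $1\otimes P$ in $\Coker\delta_\varphi$ is compact and stable under $H$ and $\gamma$. It is therefore the whole cokernel. So $\Coker\delta_\varphi$ is small, and $\delta_\varphi$ is injective by a count of ranks. The same applies to $G/N$.

Choose a bounded complex $P_\bullet$ of finitely generated projective $\La(H/N)$-modules quasi-isomorphic to $C$. Choose a semilinear chain map $\varphi_\bullet$ lifting the action of $\gamma$ up to homotopy. By \eqref{eq:torus}, $C$ is quasi-isomorphic to the cone of $\delta_{\varphi_\bullet}$. Hence $[C]=\sum(-1)^i[M_i]$ with $M_i=\Coker\delta_{\varphi_i}$.

As $N$ is pro-$p$, $P_i$ lifts to a projective $\La(H)$-module, and then $\varphi_i$ lifts to a semilinear map $\tilde\varphi_i$. The small module $\tilde M_i=\Coker\delta_{\tilde\varphi_i}$ has $H_0(N,\tilde M_i)=M_i$ and $H_j(N,\tilde M_i)=0$ for $j>0$. Let $I$ be the augmentation ideal of $\La(N)$. By averaging, $I\to I/I^2=N\otimes\cO$ has a $G$-equivariant section. The associated Koszul complex $\wedge^\bullet N\otimes\tilde M_i$ is a resolution of $M_i$ by $\La(G)$-modules. Thus $[M_i]=\lambda(\Lie N)[\tilde M_i]$.
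\end{proof}

\begin{lemma}\label{lem:central}
If the $G$-module $\fh$ has a trivial composition factor, then $e_G=0$.
\end{lemma}
\begin{proof}
Passing to a quotient of $G$, we may assume that $H$ contains a subgroup $Z\cong\Z_p$ which is central in $G$. We use induction on $m(G/Z)$ and apply \eqref{eq:brown} to $G/Z$. Write $G_\sigma$ for the inverse image in $G$ of a stabilizer. The fixed vectors of the finite group $Q_n$ in $\Lie(G/Z)$ map onto $\Lie\Gamma$, so $G_\sigma\not\subset H$. Hence the terms of $\mathrm{St}(G/Z)$ are small. By Lemma \ref{lem:perf} and flatness, this complex is perfect over $\La(H/Z)$. Its class in $\bK(G)$ is zero by Lemma \ref{lem:lift}, since $\lambda(\Lie Z)=0$.

It remains to show that $e_{G_\sigma}=0$. Let $Q\subset H$ be the inverse image of $Q_0$. Then $Q/t(Q)\cong\Z_p$ contains $Z$ with finite index, so it is central in $G_\sigma/t(Q)$. Since $m(G_\sigma/Q)<m(G/Z)$, induction gives $e_{G_\sigma/t(Q)}=0$, and we inflate.
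\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
{\bf Necessity of \eqref{eq:star}.} Let $U$ be an open uniform subgroup of $H$ which is normal in $G$. Then $M\mapsto\sum(-1)^iH_i(U,M)\otimes\cK$ is a homomorphism from $\bK(G)$ to the torsion-free group $R(G)$. For sufficiently small $U$ it sends $[x]$ to $x\lambda(\fh)$, by \eqref{eq:laz}.

\smallskip\noindent{\bf A quotient of $G$.} Let $\fr$ be the radical of $\fg$ and $\fn=[\fg,\fr]$. Then $\fn\subset\fh$ is nilpotent and $\fg/\fn$ is reductive. Choose a closed normal subgroup $N\subset H$ with Lie algebra $\fn$, taking $N=1$ if $\fn=0$. The centre of $\fg/\fn$ maps onto $\Lie\Gamma$, and $G$ acts on it through a finite group. Averaging and exponentiating, we find a central subgroup $Z\cong\Z_p$ of $G/N$ which injects into $\Gamma$. Put $\bar G=(G/N)/Z$. Then $H$ has open image in $\bar G$, and $\Lie\bar G\cong\fh/\fn$ as a $G$-module. If $\tilde F\subset G$ is the inverse image of a finite subgroup $F\subset\bar G$, then $\tilde F\not\subset H$ and $\Lie(\tilde F\cap H)=\fn$.

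\smallskip\noindent{\bf Proof of (3).} Here $H$ embeds in $\bar G$ with finite cyclic quotient. Let $Q\rtimes C\subset\bar G$ be as in Lemma \ref{lem:euler}(2). Since $Q\cap H=1$, the group $Q$ is cyclic and commutes with $C$. So $Q\rtimes C$ is cyclic. An automorphism of finite order of a non-zero semisimple Lie algebra fixes a non-zero vector \cite{bm}. Applied to $[\fg,\fg]$, this shows that the centralizer of $Q\rtimes C$ is infinite. Hence $e_G=0$ by Lemma \ref{lem:euler}(2).

\smallskip\noindent{\bf Proof of (1).} Assume $x\lambda(\fh)=0$. Lemma \ref{lem:euler}(1) for $\bar G$ gives
\[
xe_G=\sum_F\Ind_{\tilde F}^G(xy_Fe_{\tilde F})\quad\text{in }\bK(G)\otimes\Q .
\]
The character of $\lambda(\fh/\fn)$ does not vanish on the support of $y_F$. So $xy_F\lambda(\fn)=0$ on $\tilde F$. We may therefore assume that $\fh$ is nilpotent.

Let $\fh_0$ be the sum of those composition factors of the $G$-module $\fh$ on which $G$ has finite image. We claim that
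\begin{equation}\label{eq:h0}
x\lambda(\fh_0)=0 .
\end{equation}
As $\fh$ is nilpotent, some open subgroup $H_0$ of $H$, normal in $G$, acts trivially on all composition factors. Let $z$ generate an open central subgroup of $G/H_0$ isomorphic to $\Z_p$. On a factor $W$ with infinite image, no eigenvalue of $z$ is a root of unity, by Schur's lemma. Hence, for any $g$, we have $\det(1-gz^{p^n}\mid W)\ne0$ for large $n$. So the character of $\lambda(W)$ is non-zero on a dense set, and $\lambda(W)$ is not a zero divisor in $R(G)$. This proves \eqref{eq:h0}.

Let $\Phi$ be the finite image of $G$ in $GL(\fh_0)$. Put $\pi=\sum_g\Ind_{\langle g\rangle}^\Phi1$, where $g$ runs over the elements of $\Phi$ fixing a non-zero vector of $\fh_0$. Lemma \ref{lem:central} applies to the inverse image of each $\langle g\rangle$, so $\pi e_G=0$. The character of $\pi$ takes integer values, and by \eqref{eq:h0} it is non-zero wherever that of $x$ is. Let $c$ run over its non-zero values. Then $x\prod_c(c-\pi)=0$ in $R(G)$, and so $(\prod_cc)\,xe_G=0$.

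\smallskip\noindent{\bf Proof of (2).} We have $\dim\fh<p-1$, and $GL_n(\Q_p)$ has no element of order $p$ for $n<p-1$. If $\fg$ is not solvable, Lemma \ref{lem:euler}(2) and \cite{bm} apply to the image of $G$ in $GL(\fg/\fr)$. They give $e_G=0$.

If $\fg$ is solvable, then $\Lie\bar G$ is abelian. By the Schur--Zassenhaus theorem, $\bar G/t(\bar G)\cong\Z_p^r\rtimes F$ with $F$ finite of order prime to $p$. The equivariant Koszul resolution of $\cO$ over $\La(\Z_p^r)$ gives
\[
xe_G=\Ind_{\tilde F}^G\bigl(x\lambda(\fh/\fn)e_{\tilde F}\bigr),
\]
where $\tilde F\subset G$ is the inverse image of $F$. So we may again assume that $\fh$ is nilpotent. By \eqref{eq:h0} it suffices to show that $e_G\in\lambda(\fh_0)\bK'(G)$.

We use induction on $\dim\fh$, the case $\fh=0$ being trivial. Let $\fa$ be a minimal non-zero $G$-stable subspace of the centre of $\fh$. Choose a closed normal subgroup $N_1\subset H$ with Lie algebra $\fa$, and let $N_2$ be the inverse image of $t(G/N_1)$. An element of order $p$ of $G/N_2$ would act trivially on $\fh/\fa$, hence on $\fg/\fa$, and would come from $t(G/N_1)$. So there is no such element. By induction, $e_{G/N_2}\in\lambda((\fh/\fa)_0)\bK'(G/N_2)$.

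If $G$ has infinite image on $\fa$, we simply inflate. Otherwise this image has order prime to $p$. Then $H/N_2^0$ has no element of order $p$, so all finitely generated $\La(H/N_2^0)$-modules are perfect. Apply Lemma \ref{lem:lift} to the subgroup $N_2^0/t(N_2)$ of $G/t(N_2)$. It shows that inflation maps $\bK'(G/N_2)$ into $\lambda(\fa)\bK'(G)$, which completes the induction.
\end{proof}

\section{Proof of the algebraic functional equation}\label{s3}
We return to the arithmetic setting. Let $\Pi$ be $G_S$ or $G_{K_v}$, and let $D\cong(\cK/\cO)^n$ be a discrete $\Pi$-module. Let $\mathbb D$ be the module of locally constant maps $G\to D$, and put
\[
\T_D=\Hom_\La(\mathbb D^\vee,\La)=\varprojlim_U\cO[G/U]\otimes T_pD .
\]
Let $C(\Pi,D)$ be the Pontryagin dual of the continuous cochain complex of $\mathbb D$. By Shapiro's lemma its homology is $H^i(K_S/K_\infty,D)^\vee$ or $L_v^i(D)$, and these modules are finitely generated. Its terms $\cO[[\Pi^i]]\hat\otimes\La\otimes D^\vee$ are projective compact $\La$-modules. The functor $(-)^\dagger=\Hom_{\La,\mathrm{cont}}(-,\La)$ turns it into the continuous cochain complex of $\T_D$.

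We use Tate and Poitou--Tate duality in the following form (\cite[Ch.~5]{ne}, \cite[8.6.10]{nsw}, \cite{li2}). Cohomology with compact support is formed with Tate cochains at infinite places. There are isomorphisms
\[
H^i_c(G_S,\T_B)\cong H^{3-i}(K_S/K_\infty,A)^\vee,\qquad H^i(K_v,\T_B)\cong L_v^{2-i}(A),
\]
the second with Tate cohomology if $v\mid\infty$. Under them, the boundary maps from local cohomology to $H_c^\bullet$ are dual to the localization maps. The sequence
\begin{multline}\label{eq:pt}
H^1(K_S/K_\infty,B)\to\bigoplus_{v\in S}H^1_v(B)\to H^1(G_S,\T_A)^\vee\\
\to H^2(K_S/K_\infty,B)\to\bigoplus_{v\in S}H_v^2(B)\to0
\end{multline}
is exact; it ends with $0$ because $H^0(G_S,\T_A)=a^0(\cP_A)=0$. In degrees $\ge3$ localization is an isomorphism.

For $v\mid p$ put $C_v=C(G_{K_v},B_v^-)$. For the other $v\in S$, let $C_v$ be a projective resolution of the subcomplex $\tau_{\ge1}C(G_{K_v},B)$, which keeps the homology in degrees $\ge1$. Define
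\[
C(B)=\mathrm{Cone}\Bigl(\bigoplus_{v\in S}C_v\to C(G_S,B)\Bigr).
\]
Write $H_j(B)$ for its homology and $H^n_f(B)$ for the cohomology of $C(B)^\dagger$. We define the same objects for $A$. There is a hyper-Ext spectral sequence
\begin{equation}\label{eq:ss}
a^i(H_j(B))\Longrightarrow H_f^{i+j}(B).
\end{equation}
The homology sequence of the cone shows that $H_j(B)=0$ for $j\ge3$, and gives the exact sequence
\begin{equation}\label{eq:low}
0\to Y_B\to H_1(B)\to\bigoplus_{v\mid p}L_v^0(B_v^-)\to\cP_B\to H_0(B)\to0 .
\end{equation}

\begin{lemma}\label{lem:dual}
We have $H_f^n(B)=0$ for $n\ge4$, and
\[
H_f^1(B)=\Ker\Bigl(H^1(G_S,\T_B)\to\bigoplus_{v\mid p}H^1(K_v,\T_{B_v^-})\Bigr).
\]
There is an exact sequence
\begin{equation}\label{eq:high}
0\to Y_A\to H_f^2(B)\to\bigoplus_{v\mid p}L_v^0(A_v^-)\oplus\cE_A\oplus M_0\to\cP_A\to H_f^3(B)\to0,
\end{equation}
where $M_0$ is small and killed by a power of $p$.
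\end{lemma}
\begin{proof}
Let $R_v$ be the mapping fibre of the natural map from the local cochain complex of $\T_B$ to $C_v^\dagger$. At infinite places we use Tate cochains. There are four cases.
\begin{itemize}
\item If $v\mid p$, then $R_v$ computes the cohomology of $\T_{F_v^+B}$. So $H^i(R_v)=L_v^{2-i}(A_v^-)$ by local duality. Also $H^0(C_v^\dagger)=a^0(L_v^0(B_v^-))=0$.
\item If $v\in P_0$, then $C_v$ is acyclic. So $H^i(R_v)=L_v^{2-i}(A)$.
\item If $v\nmid p$ is finite and not in $P_0$, then $H^i(C_v^\dagger)=a^{i-1}(L_v^1(B))$ and $H^i(R_v)=a^i(L_v^0(B))$. As $\dim G_v=1$, the latter is induced from a finite $G_v$-module for $i=2$, and is zero for $i\ge3$.
\item Let $v\mid\infty$. If $K_{\infty,w}=\mathbb C$, then $C_v$ and the Tate complex are acyclic. If $K_{\infty,w}=\mathbb R$, then $C(G_{K_v},B)$ is obtained by base change from a complex of finite free $\cO$-modules with finite homology in positive degrees. So $C_v^\dagger$ is the truncation $\tau^{\ge2}$ of the cochain complex of $\T_B$, which is also that of the Tate complex. In both cases $H^i(R_v)=0$ for $i\ge2$.
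\end{itemize}
For every $v\nmid p$ we see that $H^i(C_v^\dagger)=0$ for $i\le1$. This gives the formula for $H_f^1(B)$. It also gives $H^1(R_v)=L^1_v(A_v^-)$ for all $v\in S$.

The complex $C(B)^\dagger$ is the mapping fibre of $R\Gamma(G_S,\T_B)\to\bigoplus C_v^\dagger$. So there is an exact triangle
\[
R\Gamma_c(G_S,\T_B)\to C(B)^\dagger\to\bigoplus_{v\in S}R_v\to .
\]
Its boundary map $\bigoplus H^1(R_v)\to H_c^2(G_S,\T_B)$ is dual to $\mathrm{loc}_A$, so its cokernel is $Y_A$. Since $H_c^3(G_S,\T_B)=\cP_A$, the cohomology sequence gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:surj}
If $X_A$ is torsion, then $\mathrm{loc}_B$ is surjective and $H_2(B)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:low} for $A$, the module $H_1(A)$ is torsion and $H_0(A)$ is of finite type over $\cO$. As $\dim G\ge2$, we get $a^0(H_1(A))=a^1(H_0(A))=0$. So $H_f^1(A)=0$ by \eqref{eq:ss}. By Lemma \ref{lem:dual} and local duality, this says that
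\[
\bigoplus_{v\mid p}H^1_v(F_v^+B)\to H^1(G_S,\T_A)^\vee
\]
is surjective. For $v\mid p$ we have $H^2_v(F_v^+B)=0$, so $H^1_v(B_v^-)$ is the cokernel of $H^1_v(F_v^+B)\to H^1_v(B)$. Now \eqref{eq:pt} shows that $\mathrm{loc}_B$ is surjective and that localization is injective on $H^2(K_S/K_\infty,B)$. The homology sequence of the cone gives $H_2(B)=0$.
\end{proof}

The next lemma is the reason why no hypothesis at $p$ is needed.

\begin{lemma}\label{lem:p}
For every $v\mid p$ we have $[H^1_{v,\mathrm{ur}}(A_v^-)^\vee]=[L_v^0(A_v^-)]$ in $\bK(G)$.
\end{lemma}
\begin{proof}
Put $L=K_{\infty,w}$ and $D=A_v^-$. It suffices to show that $H^1_{\mathrm{ur}}(L,D)^\vee$ and $H^0(L,D)^\vee$ have the same class in $\bK(G_v)$. Both are of finite type over $\cO$.

Suppose that the residue field of $L$ is infinite. Then $L$ contains the unramified $\Z_p$-extension of $K_v$. The corresponding map $G_v\to\Z_p$ is non-trivial on $H\cap G_v$, because $K_\cyc/K$ is ramified at $v$. Both classes vanish by Lemma \ref{lem:basic}.

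Suppose that the residue field is finite. Its Frobenius $\mathrm{Fr}$ is central in $\Gal(L^{\mathrm{ur}}/K_v)\subset G_v\times\hat\Z$. So the exact sequence
\[
0\to H^0(L,D)\to D(L^{\mathrm{ur}})\xrightarrow{\ \mathrm{Fr}-1\ }D(L^{\mathrm{ur}})\to H^1_{\mathrm{ur}}(L,D)\to0
\]
is equivariant for that group. After dualizing and tensoring with $\cK$, the outer terms have the same composition factors. So they define the same element of $R(G_v)$, and Lemma \ref{lem:basic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
For a map $f$ with small kernel and cokernel, put $\ind f=[\Coker f]-[\Ker f]$. This is additive under composition. If $M$ is torsion and $a^i(M)$ is small for all $i\ge2$, put $r(M)=\sum_{i\ge2}(-1)^{i+1}[a^i(M)]$. Let $f:M\to M'$ be a map of torsion modules with small kernel and cokernel, and suppose that $r(M')$ is defined. Factor $f$ through its image and use the two Ext sequences. They show that $r(M)$ and $\ind a^1(f)$ are defined, and that
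\begin{equation}\label{eq:ind}
\ind a^1(f)+r(M)-r(M')=-(\ind f)^\iota .
\end{equation}

Write $H_j=H_j(B)$, $H_f^n=H_f^n(B)$ and $u_A=\sum_{v\mid p}[L_v^0(A_v^-)]$. By Lemma \ref{lem:surj}, applied to both $A$ and $B$, the maps $\mathrm{loc}_A$ and $\mathrm{loc}_B$ are surjective. So the surjection $X_A\to Y_A$ has kernel $\bigoplus_{v\mid p}H^1_{v,\mathrm{ur}}(A_v^-)^\vee$. Its index is $-u_A$ by Lemma \ref{lem:p}, and likewise for $B$. Consider the composites
\[
\alpha:X_A\to Y_A\to H_f^2,\qquad\beta:X_B\to Y_B\to H_1 .
\]
When we compute their indices from \eqref{eq:high} and \eqref{eq:low}, the terms $u_A$ and $u_B$ cancel. As $[M_0]=0$, we get
\begin{equation}\label{eq:ab}
\ind\alpha=[\cE_A]-[\cP_A]+[H_f^3],\qquad\ind\beta=[H_0]-[\cP_B].
\end{equation}

Since $H_2=0$ and $a^0(H_1)=0$, the spectral sequence \eqref{eq:ss} gives an exact sequence
\[
0\to a^2(H_0)\to H_f^2\xrightarrow{\ \epsilon\ }a^1(H_1)\to a^3(H_0)\to H_f^3\to a^2(H_1)\to a^4(H_0)\to0
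\]
and isomorphisms $a^i(H_1)\cong a^{i+2}(H_0)$ for $i\ge3$. The modules $H_0$ and $H_f^3$ are of finite type over $\cO$. Hence $\ind\epsilon$ and $r(H_1)$ are defined, and
\begin{equation}\label{eq:eps}
\ind\epsilon+r(H_1)=[H_0]^\iota-[H_f^3].
\end{equation}
Put $\phi=a^1(\beta)\circ\epsilon\circ\alpha$. By \eqref{eq:ind} for $\beta$, together with \eqref{eq:ab} and \eqref{eq:eps},
\[
\ind\phi+r(X_B)=\ind\alpha+\bigl(\ind\epsilon+r(H_1)\bigr)-(\ind\beta)^\iota=[\cE_A]-[\cP_A]+[\cP_B]^\iota .
\]
This proves (1).

If $X_B$ lies in $\MH$, then so does $a^1(X_B)$, and hence so does $X_A$. The converse follows by symmetry. In that case $\ind\phi=[a^1(X_B)]-[X_A]$, and (2) follows from (1).
\end{proof}

\begin{rem}\label{rem:var}
(1) The proof shows that $[X_A]=[Y_A]+u_A$ and $[X_B]=[Y_B]+u_B$ in the situation of Theorem \ref{thm:fe}(2). This gives the functional equation of the strict Selmer groups as well.

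(2) The assumption $\dim G\ge2$ was used only to obtain $a^1(H_0)=0$ in Lemma \ref{lem:surj}. So the theorem also holds for $\dim G=1$ if $\cP_A$ and $\cP_B$ are finite.
\end{rem}

\section{Examples of the error terms}\label{s4}
We first record the usual rank formula. Let $U\subset G$ be open and uniform, with fixed field $L$. Then
\begin{equation}\label{eq:rank}
\rk X_A-\rk X_B=\sum_{u\mid p}[L_u:\Q_p]\dim F_u^+V-\sum_{u\mid\infty}\dim V^{G_{L_u}},
\end{equation}
where $u$ runs over places of $L$. Indeed, \eqref{eq:ss}, \eqref{eq:low} and \eqref{eq:high} give $\rk H_1(A)=\rk X_A$ and $\rk H_2(A)=\rk X_B$, and the other $H_j(A)$ are torsion. The rank of a module is the Euler characteristic of its rational $U$-homology \cite[Theorem 1.1]{ho}. So Tate's global and local Euler characteristic formulas over $L$ give \eqref{eq:rank}. In particular, when the right side is zero, it is enough to assume in Theorem \ref{thm:fe} that one of $X_A$, $X_B$ is torsion.

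\begin{lemma}\label{lem:ss}
Let $W$ be a semisimple representation of $G$ with $W^{\fh}=0$. Then $W$ satisfies \eqref{eq:star}. If $p>\dim_{\Q_p}W+1$, then $[W]=0$.
\end{lemma}
\begin{proof}
We may replace $G$ by its image in $GL(W)\times\Gamma$, since $\lambda$ is multiplicative in exact sequences. By Clifford's theorem $W$ is semisimple over $\fg$ and over $\fh$, and so both Lie algebras are reductive. A semisimple module without invariants over a reductive Lie algebra has no cohomology \cite[Theorem 10]{hs}. Applied to $W^*$, this gives $H_i(\fh,W)=0$ for all $i$. Hence $W\lambda(\fh)=0$.

Let $n=\dim_{\Q_p}W<p-1$. Then $G$ has no element of order $p$. If $\fg$ is non-abelian, use Theorem \ref{thm:van}(3). Otherwise $\fh$ consists of commuting semisimple endomorphisms of $W$. So $\dim G\le n+1<p$, and we use Theorem \ref{thm:van}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
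Put $W=V^{G_{K_\infty}}$, so that $[\cP_A]=[W^*]$. By Lemma \ref{lem:ss}, Theorems \ref{thm:fe} and \ref{thm:van}, and the symmetry between $A$ and $B$, it suffices to show that $W^\fh=0$.

An open subgroup of $G$ acts on $W^\fh$ through $\Gamma$, and the inertia groups over $p$ have open image in $\Gamma$. Since $W^\fh$ is semisimple and Hodge--Tate, Tate's theorem on Hodge--Tate characters gives $W^\fh=\bigoplus_{n\in\Z}W_n$, where an open subgroup of $G_K$ acts on $W_n$ by $\chi_\cyc^n$. Each $W_n$ is a direct summand of $V$.

By (Pan), there is no non-zero $G_{K_v}$-map $F_v^+V\to V/F_v^+V$. So the subspaces $F_v^+V$ respect direct sum decompositions. It follows that both dual Selmer groups attached to $W_n$ are torsion. Moreover $F_v^+W_n=W_n$ for $n\ge1$, and $F_v^+W_n=0$ for $n\le0$.

Apply \eqref{eq:rank} to $W_n$. As $U$ is torsion-free, the complex conjugations over $L$ act trivially on $W_n$. The right side is therefore $r_2(L)\dim W_n$ for $n\ge1$, and $-(r_1(L)+r_2(L))\dim W_n$ for $n\le0$. For small $U$ we have $r_2(L)>0$. Hence $W_n=0$.
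\end{proof}

\begin{example}[The global term is necessary]\label{ex:37}
Let $p=37$ and $K=\Q(\mu_p)^+$. Let $K_\infty$ be the maximal abelian pro-$p$ extension of $K_\cyc$ unramified outside $p$. The direct limit of the minus parts of the $p$-class groups of the fields $\Q(\mu_{p^n})$ is $\Q_p/\Z_p$. By Kummer duality $H\cong\Z_p$ \cite[\S10.3, \S13.5]{wa}. So $G$ is torsion-free of dimension two. It is not abelian, because Leopoldt's conjecture holds for the abelian field $K$.

Take $T=\Z_p(2)$ and $F_v^+V=V$, and let $S$ consist of the places over $p\infty$. The maximal pro-$p$ quotient of $\Gal(K_S/K_\cyc)$ has procyclic abelianization $H$, so it equals $H$. Since $G_{K_\infty}$ acts trivially on $A$, we get $H^1(K_S/K_\infty,A)=0$. Thus $X_A=0$, and $X_B$ is torsion by \eqref{eq:rank}. We also have $\cE_A=0$, $\cP_A=\Z_p(-2)$ and $\cP_B=0$.

Theorem \ref{thm:fe} shows that $X_B\in\MH$ and that $[X_B]^\iota=-[\Z_p(-2)]$. As $G$ acts non-trivially on the line $\fh$, this class has infinite order by Theorem \ref{thm:van}(1). The left side of \eqref{eq:jo} is zero, so \eqref{eq:jo} fails.
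\end{example}

\begin{example}
Let $V$ be the rational Tate module of an abelian variety of dimension $g$ with good ordinary reduction over $p$. It satisfies (Pan), and it is semisimple by Faltings' theorem. So \eqref{eq:jo} holds whenever $p>2g+1$, $K_\infty$ is not totally real and $X_A\in\MH$. For $g=1$ this removes from \cite{bz} the local conditions at $p$ and the exclusion of CM curves.
\end{example}

\begin{rem}\label{rem:E1}
In the arXiv version of \cite{jo}, the local term is defined as an inverse limit of the groups $H^1(L_u,B)/H^1_{\mathrm{ur}}(L_u,B)$, for finite layers $L$ and primes $u$ over $P_0$. Under the condition $(\mathrm V_q)$ of that paper, local duality gives $H^1(L_u,B)\cong A(L_u)^\vee$. So the limit of the full groups $H^1(L_u,B)$ is $\cE_A$, and the two limits agree at primes where $V$ is unramified.

For an elliptic curve with split multiplicative reduction at $v$, the quotients are cyclic. Their limit is then smaller than the module $\Ind_{G_v}^GT(-1)$ which is stated in \cite[\S3]{jo} and in \cite{z1}. That module is the $v$-part of $\cE_A$. For this reason we have taken $\cE_A$ as the intended term in \eqref{eq:jo}.
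\end{rem}

\section{Compatibility with the conjectural analytic functional equation}\label{s5}
Assume that $G$ has no element of order $p$. For $M\in\MH$ put
\[
\Ak_\eta(M)=\prod_{i\geq0}\mathrm{char}_{\La(\Gamma)}\bigl(H_i(H,M\otimes\eta^*)\bigr)^{(-1)^i}.
\]
This defines a homomorphism from $K_0(\MH)$ to the torsion-free group $\mathrm{Frac}(\La(\Gamma))^\times/\La(\Gamma)^\times$. Up to a unit, its value at the trivial character of $\Gamma$ is the value at $\eta$ of a characteristic element of $M$ \cite[\S3]{cfksv}.

\begin{proof}[Proof of Theorem \ref{thm:an}]
Since $\Ak_\eta$ kills elements of finite order, Corollary \ref{cor:main} shows that the left side is $\Ak_\eta(\cE_A)$. Let $v\in P_0$ and $W=V\otimes\eta$. Let $\Gamma_v$ be the closed subgroup generated by $\gamma_v$. By Shapiro's lemma and (F3),
\[
H_i\bigl(H,L_v^0(A)\otimes\eta^*\bigr)\cong\Ind_{\Gamma_v}^\Gamma H^i(K_{\cyc,w},A\otimes\eta)^\vee .
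\]
This vanishes for $i\ge2$. After tensoring with $\cK$, the module being induced is $H^0(K_{\cyc,w},W)^*$ for $i=0$. For $i=1$ it is $H^0(K_{\cyc,w},W^*(1))$, because $H^1(I_v,W)=W_{I_v}(-1)$.

The space $H^0(K_{\cyc,w},W)$ is the part of $W^{I_v}$ on which the eigenvalues $\alpha$ of $\mathrm{Frob}_v$ are principal units. So the characteristic series for $i=0$ is $\prod(\gamma_v-\alpha^{-1})$ over these $\alpha$. The other eigenvalues give unit factors, so this is $P_v(W,\gamma_v^{-1})$ up to a unit. In the same way, $i=1$ gives $P_v(W^*(1),\gamma_v)$.
\end{proof}

The conjectural $p$-adic $L$-functions of \cite{cfksv,fk} interpolate $L$-values from which the Euler factors at $P_0$ have been removed. Removing them multiplies the quotient $L(W,0)/L(W^*(1),0)$ by
\[
\prod_{v\in P_0}\frac{P_v(W,1)}{P_v(W^*(1),1)} .
\]
When these factors are non-zero, this is the value of the right side of Theorem \ref{thm:an} at the trivial character. For a cusp form over a false-Tate extension it is the factor computed in \cite[\S6]{jo}.

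\end{document}
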